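# The 4-strand Burau representation modulo 5 maps onto a congruence subgroup

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\rho_n:B_n\to GL_{n-1}(\mathbb F_5[t^{\pm1}])$ be the reduced Burau representation modulo 5, and let $\Gamma_n$ be its image. By Squier [Sq], $\Gamma_n$ preserves a Hermitian form. Let $U_n\subset GL_{n-1}(\mathbb F_5[t^{\pm1}])$ be the full unitary group of that form.

**Previous results.** Cooper and Long proved that the 4-strand Burau representation is unfaithful modulo 2 and 3 [CL1, CL2]. At those primes they also showed that its image has finite index in the unitary group, using a computer for $p=3$. At $p=5$ they left two questions open [CL2, §3]: is the representation faithful, and is the index finite?

Gibson, Williamson and Yacobi [GWY] answered the first question by finding kernel elements with a computer search. To my knowledge this is the strongest previous result at $p=5$, and the index question has remained open.

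In the other direction, Lee [Lee] proved faithfulness modulo every prime on the centralizer of a generator. A 2026 preprint of Bharathram, Birman and Brendle [BBB] announces faithfulness of the 4-strand representation over $\mathbb Z$. Neither result is used here.

**New results.** We answer the index question and determine the image exactly.

**Theorem A.** *Let $D=(1-t)(1+t^2)(1-t+t^2)$. Every matrix in $U_4$ that is congruent to the identity modulo $D$ is the Burau matrix modulo 5 of a 4-braid. Moreover*
$$[U_4:\Gamma_4]=2{,}100{,}000,$$
*and modulo scalar matrices the index is $262{,}500$.*

So a matrix lies in $\Gamma_4$ if and only if it is unitary and its reduction modulo $D$ lies in the finite group generated by the three Burau generators.

**Theorem B.** *For every $n\ge4$, the group $\Gamma_n$ has finite index in $U_n$. Thus $\rho_n([B_n,B_n])$ is an arithmetic lattice in $SL_{n-1}(\mathbb F_5((t)))$.*

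The main theorem of [GWY], that $\ker\rho_4\ne1$, is strengthened as follows.

**Corollary C.**
1. *The kernel of $\rho_4$ is not the normal closure of any finite set of braids. For $n\ge5$, by contrast, $\ker\rho_n$ is such a normal closure.*
2. *If $\rho_4(\beta)$ is not scalar, then the quotient of $B_4$ by the normal closure of $\ker\rho_4\cup\{\beta\}$ is virtually cyclic.*

I do not decide faithfulness at any prime $p\ge7$.

The proofs need no computer. I extracted the twelve-letter braid of §3 from the periodic pattern in the kernel element $\kappa_2$ of [GWY]. The strategy of proving arithmeticity through unipotent elements follows Venkataramana's work on the Burau representation at roots of unity [V2].

## 2. Conventions and cited theorems

Put
$$x=-t,\qquad s=x+x^{-1},\qquad \pi=x-x^{-1},\qquad R=\mathbb F_5[x^{\pm1}],\qquad O=\mathbb F_5[s].$$
Let $F$ and $K$ be the fraction fields of $R$ and $O$. The involution $\bar x=x^{-1}$ has fixed ring $O$. In this variable,
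$$D=(1+x)(1+x^2)(1+x+x^2)=1+2x+3x^2+3x^3+2x^4+x^5 .$$

Let $J$ be the tridiagonal matrix of size $n-1$ with diagonal entries $1-x$, whose entries next to the diagonal are $-1$ in odd rows and $x$ in even rows. Then $\bar J^{T}=-x^{-1}J$. Squier's form is the nondegenerate Hermitian form
$$h(v,z)=\bar v^{T}Jz/(1-x),$$
and $h(e_i,e_i)=1$. The Burau generators are the unitary reflections
$$\sigma_i v=v-(Jv)_i\,e_i=v+(x-1)h(e_i,v)\,e_i .$$
These differ from the usual matrices by a diagonal change of basis.

For $n=4$ write $a,b,c$ for $\sigma_1,\sigma_2,\sigma_3$. Each changes one coordinate:
$$a:\ v_1\mapsto xv_1+v_2,\qquad b:\ v_2\mapsto x(v_2-v_1-v_3),\qquad c:\ v_3\mapsto xv_3+v_2 .$$
We use the same letter for a braid and its matrix.

Let $G=SU(h)$, a simply connected absolutely almost simple $K$-group, with $G(O)=U_n\cap SL_{n-1}(R)$. The place $s=\infty$ splits in $F$, so $G(K_\infty)\cong SL_{n-1}(\mathbb F_5((x)))$ has rank $n-2$. Put
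$$\Gamma_n^1=\Gamma_n\cap G(O)=\rho_n([B_n,B_n]).$$
Determinants in $U_n$ have the form $\pm x^k$, and $\det\Gamma_n=\langle x\rangle$.

We use the following published theorems. They apply when $G$ is $K$-isotropic and $n\ge4$. Isotropy is verified in §3.

* **(T1) Unipotent generation** [V1]. Let $N^\pm$ be the unipotent radicals of opposite minimal parabolic $K$-subgroups. For any nonzero ideal $I\subset O$, their level-$I$ congruence subgroups $N^\pm(I)$ generate a finite-index subgroup of $G(O)$. This holds for simply connected, absolutely almost simple, isotropic groups of $S$-rank at least 2 over global fields of characteristic different from 2. Here $S=\{\infty\}$.
* **(T2) Congruence subgroup property** (used only for $n=4$). Every finite-index subgroup of $G(O)$ contains a principal congruence subgroup. The congruence kernel is central by [Rag], and is then trivial by [PR].
* **(T3) Strong approximation** [Pr]. The group $G(O)$ is dense in $\prod_{\mathfrak p}G(O_{\mathfrak p})$.
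* **(T4) Finiteness properties** [BW, BKW]. The group $G(O)$ is finitely presented if and only if $n-2\geq 3$.
* **(T5) Normal subgroup theorem** [Mar]. A noncentral normal subgroup of a finite-index subgroup of $G(O)$ has finite index.

For an isotropic vector $\zeta\neq0$, a vector $v\perp\zeta$, and $\beta\in F$ with $\bar\beta=-\beta$, define the unipotent isometry
$$E_\zeta(v,\beta)z=z+h(v,z)\zeta-h(\zeta,z)v+\bigl(\beta-\tfrac12h(v,v)\bigr)h(\zeta,z)\zeta .$$
These maps form the unipotent radical $N_\zeta$ of the stabilizer of the line $F\zeta$. Direct substitution gives
$$E_\zeta(v,\beta)E_\zeta(v',\beta')=E_\zeta\bigl(v+v',\ \beta+\beta'+\tfrac12(h(v',v)-h(v,v'))\bigr). \tag{1}$$
Also $\gamma E_\zeta(v,\beta)\gamma^{-1}=E_{\gamma\zeta}(\gamma v,\beta)$ for unitary $\gamma$, and $E_{\lambda\zeta}(v,\beta)=E_\zeta(\bar\lambda v,\lambda\bar\lambda\beta)$.

## 3. A unipotent braid

In this section $n=4$. Put
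$$\nu=(1,\,1-x,\,1)^T,\qquad \xi=(2-x,\,0,\,3-x)^T,\qquad g=b^2\,ac^2\,b^2\,ac^2\,b^2 .$$
Since $J\nu=(0,1+x^2,0)^T$, the vectors $e_1,e_3,\nu$ are orthogonal, with norms $1,1,-s$. Hence $\xi\perp\nu$, and modulo 5,
$$h(\xi,\xi)=(5-2s)+(10-3s)=0,\qquad h(\xi,a\xi)=2s(1-x). \tag{2}$$

**Lemma 1.** $g\nu=x^8\nu+x^2D\,\xi$.

*Proof.* We compute over $\mathbb Z$, writing $[c_0,c_1,\dots]$ for $\sum c_ix^i$. The element $b^2$ replaces $v_2$ by $x^2v_2-x(1+x)(v_1+v_3)$. The element $ac^2$ replaces $v_1$ by $xv_1+v_2$, and $v_3$ by $x^2v_3+(1+x)v_2$. Starting from $\nu$:

| apply | $v_1$ | $v_2$ | $v_3$ |
|---|---|---|---|
| $b^2$ | $1$ | $-x[2,1,1]$ | $1$ |
| $ac^2$ | $-x[1,1,1]$ | same | $-x[2,2,2,1]$ |
| $b^2$ | same | $x^2[3,4,5,3,1]$ | same |
| $ac^2$ | $x^2[2,3,4,3,1]$ | same | $x^2[3,5,7,6,3,1]$ |
| $b^2$ | same | $-x^3[5,10,15,15,10,4,1]$ | same |

Modulo 5 the last $v_2$ is $x^8(1-x)$. The other two coordinates are as claimed because
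$$(2-x)D=[2,3,4,3,1,0,-1],\qquad (3-x)D=[3,5,7,6,3,1,-1].\qquad∎$$

Write $u(\alpha,\beta)=E_\xi(\alpha\nu,\beta)$. Then (1) reads
$$u(\alpha,\beta)u(\alpha',\beta')=u\bigl(\alpha+\alpha',\ \beta+\beta'+\tfrac s2(\bar\alpha\alpha'-\alpha\bar\alpha')\bigr).\tag{3}$$
The braid $r=ac$ fixes $\nu$ and acts as the scalar $x$ on $\nu^\perp$. Therefore
$$r^{-1}u(\alpha,\beta)\,r=u(x\alpha,\beta).\tag{4}$$

Put $\theta=-x^2(1+x)(1+x+x^2)$, so that $-s\bar\theta=x^{-6}D$. Lemma 1 says that $g\nu=x^8u(\theta,0)\nu$. A unitary conjugate of $r$ is determined by its fixed line, so
$$grg^{-1}=u(\theta,0)\,r\,u(\theta,0)^{-1}.$$
The braid $w=grg^{-1}r^{-1}$ therefore has matrix
$$u(\theta,0)\,u(-x^{-1}\theta,0)=u\bigl(\alpha_0,\tfrac12s\pi\theta\bar\theta\bigr),\qquad \alpha_0=(1-x^{-1})\theta\ne0 .$$
This matrix has order 5. Since $B_4$ is torsion-free, $w^5$ is a nontrivial element of $\ker\rho_4$, which recovers the theorem of [GWY] by hand.

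**Lemma 2.** *Put $\beta_0=s\pi\alpha_0\bar\alpha_0$. Then $u(\alpha,\beta)\in\Gamma_4$ for all $\alpha\in(1-x)\alpha_0R$ and $\beta\in\beta_0O$.*

*Proof.* By (3) and (4), the first coordinates of the elements $u(\alpha,\beta)\in\Gamma_4$ form an $R$-module. It contains $\alpha_0$.

For $q\in O$, the commutator of elements with first coordinates $\alpha_0$ and $xq\alpha_0$ is $u(0,q\beta_0)$. So $u(0,\beta_0O)\subset\Gamma_4$.

Given $\alpha\in\alpha_0R$, choose $\gamma=u(\alpha,\beta)\in\Gamma_4$. Then
$$r^{-1}\gamma r\gamma^{-1}=u\bigl((x-1)\alpha,\tfrac12s\pi\alpha\bar\alpha\bigr),$$
and the second coordinate lies in $\beta_0O$. Multiplying by $u(0,\beta_0O)$ finishes the proof. ∎

## 4. Proof of Theorem B

Fix $n\ge4$ and an isotropic vector $\zeta\ne0$.

* Call $v\in\zeta^\perp$ *good for $\zeta$* if $E_\zeta(\alpha v,0)\in\Gamma_n$ for all $\alpha$ in some nonzero ideal of $R$.
* Call $\zeta$ *full* if $\Gamma_n$ contains $N_\zeta(I)$ for some nonzero ideal $I$.

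If $\zeta$ is full, every vector of $\zeta^\perp$ is good for it. The $F$-span of the good vectors is invariant under every element of $\Gamma_n$ that fixes $\zeta$.

We use the following elementary observation twice. A $K$-polynomial function on $G$ that vanishes at the identity takes values in any prescribed nonzero fractional ideal on a sufficiently deep congruence subgroup.

**Lemma 3.** *If the good vectors for $\zeta$ span $\zeta^\perp/F\zeta$, then $\zeta$ is full.*

*Proof.* Choose good vectors $v_1,\dots,v_m$ giving a basis of this nonzero, nondegenerate space. Some $h(v_i,v_j)$ is nonzero. Taking commutators in (1) then gives $E_\zeta(0,\beta_1O)\subset\Gamma_n$ for some $\beta_1\neq0$.

Every element of $N_\zeta$ is uniquely a product
$$E_\zeta(\alpha_1v_1,0)\cdots E_\zeta(\alpha_mv_m,0)\,E_\zeta(0,\beta).$$
The $K$-coordinates of the $\alpha_i$ and of $\beta$ are polynomial functions of the element and vanish at the identity. On a sufficiently deep congruence subgroup, every factor therefore lies in $\Gamma_n$. ∎

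**The vector $\xi$ is full.** The subgroup $B_4\subset B_n$ acts trivially on $\langle e_1,e_2,e_3\rangle^\perp$. So Lemma 2 shows that $\nu$ is good for $\xi$ for every $n$. For $n=4$ this suffices.

For $n\ge5$, put $\mu=e_3+(1-x)e_4$. It is orthogonal to $e_1$ and $e_3$, and $h(\nu,\mu)=-1$. The full twist $(\sigma_3\sigma_4)^3$ acts as $-x^3$ on $\langle e_3,e_4\rangle$ and trivially on the orthogonal complement. Hence $(\sigma_3\sigma_4)^6\sigma_3^{-6}$ is a nontrivial reflection in $\mu$, and it fixes $\xi$.

Applying this reflection to $\nu$ puts $\mu$ in the span of the good vectors. Applying $\sigma_5,\sigma_6,\dots$ in turn puts $e_5,\dots,e_{n-1}$ there too. The $n-3$ vectors $\nu,\mu,e_5,\dots,e_{n-1}$ form a basis of $\xi^\perp/F\xi$. By Lemma 3, $\xi$ is full, and so is $\xi'=a\xi$.

**Every isotropic $\zeta\neq 0$ in $W=\langle\xi,\xi'\rangle^\perp$ is full.** We have $E_\zeta(\alpha\xi,0)=E_\xi(-\bar\alpha\zeta,0)$. So $\xi$ is good for $\zeta$, and likewise $\xi'$ is.

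For $v\in W\cap\zeta^\perp$, choose $\alpha\neq0$ with $E_{\xi'}(\alpha v,0)\in\Gamma_n$. This element fixes $\zeta$ and sends $\xi$ to $\xi-\alpha h(\xi',\xi)v$ modulo $F\xi'$. By (2), $v$ lies in the span of the good vectors for $\zeta$. Lemma 3 applies.

**Conclusion.** Extend the hyperbolic pair $(\zeta_1,\zeta_1')=(\xi,\xi')$ to a maximal orthogonal family of hyperbolic pairs $(\zeta_i,\zeta_i')$. The flags spanned by the $\zeta_i$ and by the $\zeta'_i$ define opposite minimal parabolic subgroups, with unipotent radicals $N^\pm$.

Let $W_i$ be the orthogonal complement of the first $i-1$ pairs. Multiplication is an isomorphism of $K$-varieties
$$\prod_i\bigl(N_{\zeta_i}\cap SU(W_i)\bigr)\longrightarrow N^+ .$$
All the $\zeta_i$ are full, so the observation above gives $N^+(I)\subset\Gamma_n$ for some $I\ne0$. The same holds for $N^-$.

By (T1), $\Gamma_n^1$ has finite index in $G(O)$. Since $[\det U_n:\det\Gamma_n]\le2$, Theorem B follows. ∎

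## 5. The exact image for four strands

From now on $n=4$, and we drop this subscript.

For a maximal ideal $\mathfrak p\subset O$, let $R_{\mathfrak p}=R\otimes_OO_{\mathfrak p}$ be the completion, and let $G_{\mathfrak p}=G(O_{\mathfrak p})$. Let $M$ be the closure of $\Gamma^1$ in $\prod G_{\mathfrak p}$. Let $M_{\mathfrak p}=M\cap G_{\mathfrak p}$ be the subgroup of elements that are trivial at all other primes. It is closed and normalized by $\Gamma$.

Four primes are *special*:

| $\mathfrak p$ | $(s-2)$ | $(s+2)$ | $(s)$ | $(s+1)$ |
|---|---|---|---|---|
| values of $x$ | $1$ | $-1$ | $\pm2$ | $x^2+x+1=0$ |
| behaviour in $R$ | ramified | ramified | split | inert |

At the last three, $e_1,e_3,\nu$ is a basis of $R_{\mathfrak p}^3$, with Gram matrix $\mathrm{diag}(1,1,-s)$.

At $(s+2)$ and $(s+1)$, reduction maps $G_{\mathfrak p}$ to $SO_3(\mathbb F_5)$ and $SU_3(\mathbb F_5)$ respectively. Both maps are onto, since rescaling $\nu$ makes the Gram matrix constant, so that constant isometries lift.

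At $(s)$ we have $R_{\mathfrak p}=O_{\mathfrak p}\times O_{\mathfrak p}$. Projection to the factor with $x\equiv2$ identifies $G_{\mathfrak p}$ with the group of all determinant-one matrices
$$\begin{pmatrix}A&\varpi y\\ f&d\end{pmatrix}\tag{5}$$
over $O_{\mathfrak p}$. Here $\varpi=s$, the block $A$ is $2\times2$, $y$ is a column and $f$ is a row. Reducing $A$ maps $G_{\mathfrak p}$ onto $GL_2(\mathbb F_5)$.

Let $P_{\mathfrak p}$ denote the kernel of each of these three surjections.

**Proposition 4.** *We have $M_{\mathfrak p}\supset P_{\mathfrak p}$ for $\mathfrak p=(s+2),(s),(s+1)$, and $M_{\mathfrak p}=G_{\mathfrak p}$ for all other $\mathfrak p$.*

We use three facts.

* **(i)** By Lemma 2 and the Chinese remainder theorem, $M_{\mathfrak p}$ contains $u(\alpha,\beta)$ whenever $\alpha\in(1-x)^2(1+x)(1+x+x^2)R_{\mathfrak p}$ and $\beta\in\beta_0O_{\mathfrak p}$.
* **(ii)** If $\gamma\in\Gamma^1$ has its $\mathfrak q$-component in $M_{\mathfrak q}$ for every $\mathfrak q\neq\mathfrak p$, then its $\mathfrak p$-component lies in $M_{\mathfrak p}$. This holds because $M$ is closed.
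* **(iii)** A closed subgroup that realizes every possible leading term at every level $\ge j$ of a congruence filtration contains the $j$-th filtration subgroup. This is successive approximation.

*Proof of Proposition 4.*

**Step 1: nonspecial primes and $(s+1)$.** Let $\varpi$ generate $\mathfrak p$, and put $k=O/\mathfrak p$. The leading terms at each level $j\ge1$ lie in the Lie algebra $\mathfrak g$ of traceless skew-Hermitian endomorphisms modulo $\mathfrak p$. Over $\bar k$ this becomes $\mathfrak{sl}_3$, with $x$ specialized to a value satisfying $x^4\neq1$.

By (i), $u(\varpi^j\alpha,0)\in M_{\mathfrak p}$ for all $\alpha\in R_{\mathfrak p}$. Its leading term is
$$z\mapsto\bar\alpha\, h(\nu,z)\xi-\alpha\, h(\xi,z)\nu .$$
The additive span $\mathfrak m$ of the $\Gamma$-conjugates of these maps is a $k$-subspace of $\mathfrak g$. We show that $\mathfrak m=\mathfrak g$, after extending scalars to $\bar k$.

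The displayed maps then span both $h(\nu,\cdot)\xi$ and $h(\xi,\cdot)\nu$. By (2), $\xi$ and $a\xi$ form a basis of $V_0=\langle e_1,e_3\rangle$ modulo $\mathfrak p$. Conjugating by $a$, we find that $\mathfrak m$ contains
$$\mathrm{Hom}(\langle\nu\rangle,V_0)\oplus\mathrm{Hom}(V_0,\langle\nu\rangle).$$

Let $Y\in\mathfrak{sl}_3$ be orthogonal to $\mathfrak m$ under the trace form, which is nondegenerate in characteristic 5. Then $Y$ preserves both $\langle\nu\rangle$ and $V_0$. The same holds for its $\Gamma$-conjugates, so $\nu,b\nu,ab\nu,cb\nu$ are all eigenvectors of $Y$.

The last three have second coordinate $-x(1+x)\neq0$. They therefore lie outside $V_0$, and have the same eigenvalue as $\nu$. The four vectors span, because $b\nu-\nu$, $ab\nu-b\nu$ and $cb\nu-b\nu$ are nonzero multiples of $e_2$, $e_1$ and $e_3$. So $Y$ is scalar, hence zero.

By (iii), $M_{\mathfrak p}$ contains the kernel of reduction modulo $\mathfrak p$. This settles $(s+1)$.

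If $\mathfrak p$ is nonspecial, (i) also gives the whole group $N_\xi$ modulo $\mathfrak p$, and hence also $N_{a\xi}$. By (2) these are the unipotent radicals of opposite Borel subgroups of $SL_3(k)$ or $SU_3(k)$, so they generate that group. Thus $M_{\mathfrak p}=G_{\mathfrak p}$.

**Step 2: the prime $(s)$.** Let $\mathcal A$ be the ring of all integral matrices of shape (5). Let $\mathfrak r$ be the ideal where $A\equiv0$ and $d\equiv0$ modulo $\varpi$. Then $\mathfrak r^2=\varpi\mathcal A$. Filter by $P_j=G_{\mathfrak p}\cap(1+\mathfrak r^j)$, so that $P_1=P_{\mathfrak p}$.

Leading terms at odd levels are pairs $(y,f)$ over $\mathbb F_5$. At even levels they are pairs $(A,d)$ with $d=-\operatorname{tr}A$. Commutators add levels and induce the matrix bracket:
$$[(y,f),(y',f')]\ \text{ has $A$-part }\ yf'-y'f,\qquad [(A,d),(y,f)]=\bigl((A-d)y,\,-f(A-d)\bigr).\tag{6}$$
The matrices $yf'$ span all $2\times2$ matrices, and $[(I,-2),(y,f)]=(3y,-3f)$. By induction and (iii), it suffices to realize every leading term at level 1.

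By (i), $M_{\mathfrak p}$ contains $u(\alpha,0)$ for the two idempotents $\alpha=(0,1)$ and $\alpha=(1,0)$ of $R_{\mathfrak p}$. Their leading terms are $(-\xi,0)$ and $(0,-h(\xi,\cdot))$, both nonzero.

The group $\Gamma$ fixes $\nu$ modulo $s$. It acts on $y$ through its $A$-blocks, and on $f$ by the dual action. These blocks are
$$a=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}-1&-2\\-2&-1\end{pmatrix},\qquad c=\begin{pmatrix}1&0\\0&2\end{pmatrix}.\tag{7}$$
They act irreducibly, so all pairs $(y,f)$ occur. Hence $M_{\mathfrak p}\supset P_{\mathfrak p}$.

**Step 3: the prime $(s+2)$, first part.** Here $R_{\mathfrak p}=\mathbb F_5[[\pi]]$ with $\bar\pi=-\pi$, and $J$ reduces to the Cartan matrix of $A_3=D_3$. In the standard orthogonal coordinates modulo $\pi$,
$$e_1=\varepsilon_2-\varepsilon_3,\quad e_2=\varepsilon_1-\varepsilon_2,\quad e_3=\varepsilon_2+\varepsilon_3,\quad \nu=2\varepsilon_1,\quad \xi=2\varepsilon_2+\varepsilon_3 .$$
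The group $\Gamma$ acts by all signed permutations with an even number of sign changes.

The leading term $Y$ of an element $1+\pi^jY+\cdots$ of $G_{\mathfrak p}$ is traceless. It is symmetric for odd $j$ and antisymmetric for even $j$.

For each $j\ge1$, the element $u(\pi^j,0)\in M_{\mathfrak p}$ has leading term a nonzero multiple of $(-1)^j\xi\nu^T-\nu\xi^T$. This matrix is nonzero and has zero diagonal. Sign changes separate the three pairs of off-diagonal positions, and permutations permute them transitively. So every admissible leading term with zero diagonal occurs at every level.

For odd $j\ge3$, commutators of levels $1$ and $j-1$ supply the traceless diagonal matrices, because in matrix units
$$[E_{12}+E_{21},\,E_{12}-E_{21}]=2(E_{22}-E_{11}).$$
Therefore $M_{\mathfrak p}$ contains every element of $P_{\mathfrak p}$ whose level-1 term has zero diagonal.

For the remaining steps, note that
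$$\sigma_i^{12}v=v-(1+x+\dots+x^{11})(Jv)_i\,e_i .\tag{8}$$
So $\sigma_i^{12}\equiv1\pmod D$. At $(s+2)$, its level-1 term is $\lambda e_ie_i^T$ in the coordinates above, with $\lambda\ne0$ independent of $i$.

**Step 4: the prime $(s-2)$.** Again $R_{\mathfrak p}=\mathbb F_5[[\pi]]$. The form $\pi h$ is integral on $L=R_{\mathfrak p}^3$. On $L_0=\langle e_1,e_2\rangle$, its Gram matrix $\Omega$ reduces to a nondegenerate alternating matrix. Hence $L=L_0\perp R_{\mathfrak p}m$ for a vector $m\in e_3+L_0$.

We have $m\equiv e_3-e_1\pmod\pi$. Comparing Gram determinants shows that
$$\kappa:=h(m,m)=\frac{1+x^2}{1-x+x^2}$$
is a unit.

Unitary automorphisms of $L$ preserve the dual lattice $\pi L_0\oplus R_{\mathfrak p}m$. In the basis $e_1,e_2,m$ they therefore have shape (5), with $\varpi=\pi$. Define $P_j$ as in Step 2. The block $A$ preserves $\Omega$ modulo $\pi$, so reducing $A$ embeds $G_{\mathfrak p}/P_1$ in $SL_2(\mathbb F_5)$.

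The adjoint of the matrix (5) again has shape (5). Its upper left block is $\Omega^{-1}\bar A^T\Omega$, and its lower left block is $-\kappa^{-1}\bar y^T\Omega$. Leading terms of unitary elements are skew-adjoint. Writing $y^\flat=\kappa^{-1}y^T\Omega$ modulo $\pi$, they must therefore have the following forms:

| level mod 4 | $1$ | $2$ | $3$ | $0$ |
|---|---|---|---|---|
| leading term | $(y,y^\flat)$ | multiple of $(I,-2)$ | $(y,-y^\flat)$ | $(A,0)$ with $\operatorname{tr}A=0$ |

By (6), the brackets of each of these spaces with the first span the next:

* $y\,y'^\flat-y'y^\flat$ is a nonzero scalar matrix when $y,y'$ are independent.
* $(I,-2)$ sends $(y,y^\flat)$ to $3(y,-y^\flat)$.
* The matrices $y\,y'^\flat+y'y^\flat$ span $\mathfrak{sl}_2$.
* The vectors $Ay$ with $A\in\mathfrak{sl}_2$ span $\mathbb F_5^2$.

So $M_{\mathfrak p}\supset P_1$ as soon as all terms $(y,y^\flat)$ occur at level 1.

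Consider $a^{12}c^{-12}\in\Gamma^1$. It is congruent to $1$ modulo $D$. Its level-1 term at $(s+2)$ is $\lambda(e_1e_1^T-e_3e_3^T)$, which has zero diagonal. By Steps 1–3 and (ii), its component at $\mathfrak p=(s-2)$ lies in $M_{\mathfrak p}$.

By (8), this element acts at $x=1$ as $v\mapsto v+12v_2(e_1-e_3)$. It therefore lies in $P_1$ and has $f\neq0$. The $A$-blocks of $a$ and $b$ at $x=1$ are
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
They act irreducibly, so conjugation gives all of level 1. Thus $M_{\mathfrak p}\supset P_1$.

Finally, let $\Theta$ be the commutator subgroup of $\langle a^{12},b^{12}\rangle$. Its elements are congruent to $1$ modulo $D$ and have zero level-1 term at $(s+2)$. By (ii), their components at $(s-2)$ lie in $M_{\mathfrak p}$. The $A$-blocks of $a^{12}$ and $b^{12}$ generate the perfect group $SL_2(\mathbb F_5)$, so $\Theta$ maps onto it. Hence $M_{\mathfrak p}=G_{\mathfrak p}$.

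**Step 5: the prime $(s+2)$, second part.** By Steps 1, 2, 4 and (ii), the component of $a^{12}b^{-12}$ at $\mathfrak p=(s+2)$ lies in $M_{\mathfrak p}$. Its level-1 term has diagonal $\lambda(-1,0,1)$. The permutations of this diagonal span all traceless diagonals. Together with Step 3, this gives $M_{\mathfrak p}\supset P_{\mathfrak p}$. ∎

## 6. Proof of Theorem A

The three reductions of §5 give a homomorphism
$$\Psi:G(O)\to SO_3(\mathbb F_5)\times GL_2(\mathbb F_5)\times SU_3(\mathbb F_5),$$
which is onto by (T3). By Theorem B and (T2), $\Gamma^1$ is a congruence subgroup, so $\Gamma^1=G(O)\cap M$. Proposition 4 now gives
$$\ker\Psi\subset\Gamma^1.\tag{9}$$

**The level.** Let $\gamma\in U$ satisfy $\gamma\equiv1\pmod D$. Then $\det\gamma=\pm x^k\equiv1\pmod D$. Evaluating at a primitive cube root of unity shows that the sign is $+$ and that $3\mid k$. Evaluating at $x=2$ gives $4\mid k$. By (8), $\gamma a^{-k}\in\ker\Psi$. Hence $\gamma\in\Gamma$.

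**The index.** Let $H$ be the image of $B_4$ under the same three reductions. We compute $|H|$.

At $x=-1$ the image is $S_4$. The kernel is the pure braid group, which is the normal closure of $a^2$.

In the representation (7),
$$a^2=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad b^2=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad b^2ab^2a=2I .$$
These three pure braids generate the group $\mathbb F_5^\times\cdot\{I,a^2,b^2,a^2b^2\}$ of order 16. The matrices (7) normalize this group, so it is the whole image of the pure braid group. The joint image of $B_4$ under the first two reductions therefore has order $24\cdot16$.

In characteristic zero, the Burau image with $x$ a primitive cube root of unity is the Hessian reflection group $G_{25}$, of order 648 [Cox]. Since $5\nmid648$, reduction modulo 5 is injective on it.

The generators satisfy $\sigma_i^4=1$ under the first two reductions and $\sigma_i^3=1$ under the third. By Goursat's lemma, $H$ is the direct product of the two images. So $|H|=24\cdot16\cdot648$.

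The abelianization of $H$ is $\mathbb Z/12$. Indeed it is generated by $\sigma_1$, which satisfies $\sigma_1^{12}=1$, and determinants detect the exponent sum modulo 4 and modulo 3. Thus
$$|\Psi(\Gamma^1)|=|[H,H]|=20736 .$$
By (9),
$$[G(O):\Gamma^1]=\frac{120\cdot480\cdot378000}{20736}=1{,}050{,}000 .$$
Since $-I\in U$ has determinant $-1$, we have $[\det U:\det\Gamma]=2$. Hence $[U:\Gamma]=2{,}100{,}000$.

**Scalars.** The scalars in $U$ are the $\pm x^kI$. A scalar in $\Gamma$ has determinant a power of $x$ and fixes $\nu$ modulo $1+x^2$, so it is a power of $x^4I=(abc)^4$. Passing to the quotient by scalars therefore divides the index by 8, giving $262{,}500$. ∎

## 7. Proof of Corollary C

(1) Since $B_n$ is finitely presented, $\ker\rho_n$ is the normal closure of a finite set if and only if $\Gamma_n$ is finitely presented. The full twist maps to $t^nI$, so $\Gamma_n^1\times\langle t^nI\rangle$ has finite index in $\Gamma_n$. By Theorem B, $\Gamma_n$ is therefore finitely presented if and only if $G(O)$ is. By (T4), this fails for $n=4$ and holds for $n\geq5$.

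(2) A matrix that commutes with $a,b,c$ has each $e_i$ as an eigenvector. Adjacent eigenvalues agree because $J_{i,i+1}\ne0$, so the matrix is scalar. Hence some commutator $[\rho_4(\beta),\sigma_i]$ is nontrivial.

This commutator lies in $\Gamma^1$. It is not central, because $I$ is the only scalar in $G(O)$. By Theorem B and (T5), the normal closure of $\rho_4(\beta)$ in $\Gamma$ contains a finite-index subgroup of $\Gamma^1$. Since $\Gamma/\Gamma^1\cong\mathbb Z$, the quotient is virtually cyclic. ∎

## References

[BBB] V. Bharathram, J. Birman, T. Brendle, *The Burau representation of the braid group is faithful for n = 4*, arXiv:2607.05283.

[BKW] K.-U. Bux, R. Köhl, S. Witzel, *Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem*, Ann. of Math. 177 (2013).

[BW] K.-U. Bux, K. Wortman, *Finiteness properties of arithmetic groups over function fields*, Invent. Math. 167 (2007).

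[CL1] D. Cooper, D. Long, *A presentation for the image of Burau(4)⊗Z₂*, Invent. Math. 127 (1997), 535–570.

[CL2] D. Cooper, D. Long, *On the Burau representation modulo a small prime*, Geom. Topol. Monogr. 1 (1998), 127–138.

[Cox] H. S. M. Coxeter, *Factor groups of the braid group*, Proc. Fourth Canadian Math. Congress (1959), 95–122.

[GWY] J. Gibson, G. Williamson, O. Yacobi, *4-strand Burau is unfaithful modulo 5*, arXiv:2310.02403.

[Lee] D. Lee, *Salter's question on the image of the Burau representation of B₄*, arXiv:2412.11853.

[Mar] G. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991, Chapter VIII.

[Pr] G. Prasad, *Strong approximation for semi-simple groups over function fields*, Ann. of Math. 105 (1977).

[PR] G. Prasad, A. Rapinchuk, *Computation of the metaplectic kernel*, Publ. Math. IHÉS 84 (1996). See also Theorems 2 and 3 of their survey, arXiv:0809.1622.

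[Rag] M. S. Raghunathan, *On the congruence subgroup problem, II*, Invent. Math. 85 (1986), 73–117.

[Sq] C. Squier, *The Burau representation is unitary*, Proc. Amer. Math. Soc. 90 (1984).

[V1] T. N. Venkataramana, *On systems of generators of arithmetic subgroups of higher rank groups*, Pacific J. Math. 166 (1994), 193–212.

[V2] T. N. Venkataramana, *Image of the Burau representation at d-th roots of unity*, Ann. of Math. 179 (2014).
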